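# Single Top Quark Production with a Longitudinal Z Boson via Gluonic FCNC Couplings at Hadron Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The chromo-magnetic flavor-changing couplings $\bar tug$ and $\bar tcg$ are usually sought in direct top and top-plus-jet production. We study instead the production of a top quark with a longitudinal $Z$ boson, whose parton cross section grows as $\hat s/v^2$. We derive a lower bound on its accepted rate, independent of parton distributions, in terms of a process for which a detector simulation has been published. At 100 TeV, with $10\ \mathrm{ab}^{-1}$ and a 20% background uncertainty, the trilepton channel then probes $\kappa_u/\Lambda=3.1\times10^{-4}\ \mathrm{TeV}^{-1}$, or $B(t\to ug)=1.1\times10^{-7}$. The best earlier projection known to us is $5.2\times10^{-7}$, for the same energy and luminosity and with statistical errors only. Under further assumptions, we estimate that the monotop channel reaches $1.5\times10^{-8}$. We do not improve the best projections for the charm coupling or for the LHC.

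## 1 Introduction

Flavor-changing neutral currents (FCNC) of the top quark are unobservably small in the Standard Model (SM), which makes them a clean test for new physics. The gluonic couplings are described by

$$
\frac{\kappa_f}{\Lambda}\,g_s\,\bar f\sigma^{\mu\nu}T^a t\,G^a_{\mu\nu}+\mathrm{h.c.},\qquad f=u,c. \tag{1}
$$

We convert to branching ratios with $B(t\to fg)\simeq1.2\,(\kappa_f/\Lambda)^2\,\mathrm{TeV}^2$, which reproduces the conversion used by CMS.

Han, Hosch, Whisnant, Young and Zhang [1] showed that top-plus-jet production probes $\kappa_u/\Lambda=6.1\times10^{-3}\ \mathrm{TeV}^{-1}$ at the LHC with $10\ \mathrm{fb}^{-1}$. Direct top production was studied in Ref. [2], and QCD corrections to the jet channel in Ref. [3]. CMS has since found $B(t\to ug)<2.0\times10^{-5}$ [4]. The ATLAS limits at 13 TeV are $6.1\times10^{-5}$ for $u$ and $3.7\times10^{-4}$ for $c$ [5]. For the high-luminosity LHC, CMS projects $3.8\times10^{-6}$ and $3.2\times10^{-5}$ [6].

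The strongest projection we know of uses direct top production at 100 TeV with $10\ \mathrm{ab}^{-1}$ [7]:

$$
B(t\to ug)=5.2\times10^{-7},\qquad B(t\to cg)=4.5\times10^{-7}. \tag{2}
$$

It includes no systematic error, although about 370 pb of background survives its multivariate cut. Low-energy observables give additional loop-level constraints that depend on phases and on other operators [8]. We compare only with direct searches.

In this paper we use the process

$$
fg\to tZ \tag{3}
$$

at transverse momenta of several TeV. At fixed angle the top-plus-jet parton cross section tends to a constant. That of Eq. (3) keeps growing, because the operator in Eq. (1) flips chirality and so does not conserve the axial current to which the $Z$ couples.

The process itself is known. Del Aguila and Aguilar-Saavedra [9] calculated it with moderate cuts at the LHC and found it less sensitive than top-plus-jet production; see also Ref. [10]. The growth of longitudinal amplitudes is an instance of the equivalence theorem [11], and has been exploited for flavor-diagonal operators [12]. Aguilar-Saavedra [13] proposed and simulated searches for ultraboosted $tZ$ and $t\gamma$ events, aimed at the *electroweak* FCNC dipoles. Our contribution is a relation that carries his results over to the gluonic coupling, and the sensitivity that follows. We have run no simulation. All our numbers come from the formulas below and from published inputs.

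Sec. 2 derives the signal rates and collects the backgrounds. Sec. 3 gives the sensitivities and discusses their limitations.

## 2 Signal and Background Calculations

We work at tree level with one anomalous coupling at a time, and write $c=g_s\kappa_f/\Lambda$, $m=m_t$ and $v=246$ GeV. Let $p,k,p_t,q$ be the momenta of $f,g,t,Z$, and define

$$
P=p+k,\qquad \hat s=P^2,\qquad \hat t=(p-p_t)^2,\qquad \hat u=(p-q)^2 .
$$

The $Z$ couples to up-type quarks through $g_Z\gamma^\mu\Gamma$. Here $g_Z=2M_Z/v$ and $\Gamma=g_LP_L+g_RP_R$, with $g_L-g_R=\tfrac12$.

There are two diagrams, with the $Z$ emitted after or before the anomalous vertex. For an incoming quark of chirality $\lambda$ they give, up to a phase,

$$
\mathcal M^\mu=2c\,g_ZT^a\,\bar u_t\left[\gamma^\mu\Gamma\,\frac{\not\!P+m}{\hat s-m^2}\not\!k\not\!\epsilon+\not\!k\not\!\epsilon\,\frac{\not\!p\,-\not\!q}{\hat u}\,\gamma^\mu\Gamma\right]u_\lambda(p). \tag{4}
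$$

The sum over $Z$ polarizations is $|q\cdot\mathcal M|^2/M_Z^2-\mathcal M\cdot\mathcal M^*$.

To evaluate the first term, put $\chi=\not\!k\not\!\epsilon\,u_\lambda$, which has chirality $\lambda$. Let $g$ be the $Z$ coupling for that chirality and $g'$ the other one. In the first diagram we use $\bar u_t\!\not\!q=\bar u_t(\not\!P-m)$ and

$$
(\not\!P-m)\,\Gamma\,(\not\!P+m)\,\chi=\left[\hat s g'-m^2g+m(g-g')\not\!P\right]\chi .
$$

In the second, $(\not\!p\,-\not\!q)\not\!q\,u_\lambda=-\hat u\,u_\lambda$, so its contribution to the bracket is $-g\chi$. The sum is proportional to $g'-g=\pm\frac12$:

$$
\frac{q\cdot\mathcal M}{M_Z}=\pm\frac{2c}{v}\,T^a\,\frac{\bar u_t(\hat s-m\not\!P)\chi}{\hat s-m^2}. \tag{5}
$$

Only one gluon helicity contributes, and for it $\chi\bar\chi=2\hat s\,P_\lambda\!\not\!k$. The required trace is

$$
\begin{aligned}
\mathrm{Tr}\left[(\not\!p_t+m)(\hat s-m\not\!P)P_\lambda\!\not\!k\,(\hat s-m\not\!P)\right]
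&=\hat s^2(m^2-\hat u)+m^2\hat s\,(m^2-\hat t)-2m^2\hat s^2\\
&=\hat s\left[-\hat u(\hat s-m^2)-m^2M_Z^2\right].
\end{aligned}
$$

We sum over both chiralities, multiply by the color factor 4, and divide by the 96 initial states. This gives

$$
\frac{\overline{|q\cdot\mathcal M|^2}}{M_Z^2}=\frac{2c^2}{3v^2}\,\frac{\hat s^2\left[-\hat u(\hat s-m^2)-m^2M_Z^2\right]}{(\hat s-m^2)^2}. \tag{6}
$$

All propagator denominators are at least $p_T^2$ in magnitude. Mass corrections are therefore of relative order $m^2/p_T^2$, which is about 1% or less for $p_T>2$ TeV, and we drop them from now on.

Before treating the second term, we introduce the reference process $fg\to tV$, with $V=Z$ or $\gamma$. It is induced by the single-chirality dipole $c_V\,\bar t\sigma^{\mu\nu}P_\lambda f\,V_{\mu\nu}$. At high energy one transverse helicity of $V$ couples, with $\not\!q\not\!\epsilon^{\,*}P_\lambda=\sqrt2\,|q\rangle\langle q|$ up to a phase. The two diagrams then give

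$$
\mathcal M_V^\mu=2\sqrt2\,c_Vg_sT^a\left(\frac{\langle q\,p_t\rangle^2}{\hat s}\,[p_t|\gamma^\mu|p\rangle+\frac{\langle q\,p\rangle^2}{\hat u}\,\langle p_t|\gamma^\mu|p]\right), \tag{7}
$$

where $\mu$ is now the gluon index. Both prefactors in the parentheses have unit modulus. By the Fierz identity each current $J$ has $-J\cdot J^*=2|\hat t|$, and the two do not interfere. Hence

$$
\overline{|\mathcal M_V|^2}=\tfrac43\,g_s^2c_V^2\,|\hat t| . \tag{8}
$$

The massless limit of Eq. (4) consists of the same two currents, weighted by $g$ and $g'$. Its term $-\mathcal M\cdot\mathcal M^*$ therefore contributes $\frac43c^2g_Z^2(g_L^2+g_R^2)|\hat t|$. This is positive and at most $1.2M_Z^2/p_T^2$ times Eq. (6), so we drop it too. The signal is thus a longitudinal $Z$, with

$$
\overline{|\mathcal M|^2}=\frac23\,g_s^2\left(\frac{\kappa_f}{\Lambda}\right)^2\frac{\hat s\,|\hat u|}{v^2},
\qquad
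\hat\sigma=\frac{\alpha_s}{12}\left(\frac{\kappa_f}{\Lambda}\right)^2\frac{\hat s}{v^2}. \tag{9}
$$

This result uses only Eq. (1) and the SM couplings of the $Z$. It needs no assumption about FCNC couplings of the Higgs boson.

The signal and the reference process have the same initial state, so their rates can be compared without knowing the parton distributions. We assume that the acceptance has three properties:

1. It is a function of the hard-process kinematics and vanishes for $p_T<p_0$.
2. It is symmetric under exchange of the top and boson rapidities.
3. It is insensitive to the top helicity.

These describe the analysis of Ref. [13] at parton level. That analysis requires a jet with $p_T>p_0$, uses nearly equal rapidity cuts for the jet and leptons (2.5 and 2.4), and reports that the choice of chirality hardly matters.

At fixed parton momenta, exchanging the rapidities exchanges $\hat t$ and $\hat u$. Under the phase-space integral we may therefore replace $|\hat t|$ in Eq. (8) and $|\hat u|$ in Eq. (9) by $\hat s/2$. Before the boson decays, the accepted cross sections obey

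$$
\frac{\sigma_{tZ}}{\sigma_V}=\left(\frac{\kappa_f}{\Lambda}\right)^2\frac{\langle\hat s\rangle}{2v^2c_V^2}\ \ge\ \left(\frac{\kappa_f}{\Lambda}\right)^2\frac{2\langle p_T^2\rangle}{v^2c_V^2}\ \ge\ \left(\frac{\kappa_f}{\Lambda}\right)^2\frac{2p_0^2}{v^2c_V^2}. \tag{10}
$$

The averages are over the accepted reference events, and we used $\hat s\ge4p_T^2$. Both $\alpha_s$ and the parton luminosity have cancelled.

Our first search mode is the trilepton final state, with $Z\to\ell^+\ell^-$ and a third lepton inside the top jet. We keep the cuts of Ref. [13] unchanged, so its backgrounds apply directly. The inputs are listed in Table 1. The benchmark couplings of Ref. [13] correspond to

$$
c_Z=\frac{0.01}{2v}=0.0203\ \mathrm{TeV}^{-1},\qquad c_\gamma=\frac{0.01\,e}{2m}=0.00907\ \mathrm{TeV}^{-1}.
$$

As a check on conventions, this $c_Z$ gives $B(t\to fZ)=6.7\times10^{-5}$. With the charm entry of Table 1 and the significance estimator of Ref. [13], that reproduces the limit $B(t\to cZ)<5.0\times10^{-5}$ quoted there.

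**Table 1.** Cross sections in ab after cuts, from Tables 1 and 2 of Ref. [13]. Top and antitop are summed.

| | 100 TeV | 14 TeV |
|---|---|---|
| Jet threshold $p_0$ | 2 TeV | 0.6 TeV |
| $ug\to tZ$, trilepton | 51 | 5.8 |
| $cg\to tZ$, trilepton | 3.3 | 0.18 |
| $Zj+Zb+ZWj$, trilepton | 4.94 | 7.76 |
| $ug\to t\gamma$, hadronic top | 2500 | 280 |
| $cg\to t\gamma$, hadronic top | 190 | 10 |

The two $Z$ polarizations pass the lepton cuts at different rates. At 100 TeV each lepton must have $p_T>p_0/4$. This restricts the decay angle to $|\cos\theta^*|<b$, where $b=1-p_0/(2p_T)\ge\frac12$. The accepted fraction is $(3b-b^3)/2$ for a longitudinal $Z$ and $(3b+b^3)/4$ for a transverse one. Their ratio is

$$
A(b)=\frac{2(3-b^2)}{3+b^2}.
$$

The product $p_T^2A$ increases with $p_T$, because

$$
\frac{d\ln(p_T^2A)}{db}=\frac{2}{1-b}-\frac{2b}{3-b^2}-\frac{2b}{3+b^2}\ \ge\ 4-1-\frac12>0 .
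$$

Its minimum is therefore $\frac{22}{13}p_0^2$, reached at threshold. With $K_f=(\kappa_f/\Lambda)/(10^{-3}\ \mathrm{TeV}^{-1})$, the argument leading to Eq. (10) gives

$$
\sigma_{3\ell}\ \ge\ \frac{22}{13}\times0.32\,K_f^2\,\sigma_Z=
\begin{cases}27.6\,K_u^2\ \mathrm{ab},\\[2pt] 1.79\,K_c^2\ \mathrm{ab}.\end{cases} \tag{11}
$$

This bound is conservative, since it assigns to every event the smallest $\hat s$ that the cuts allow.

Our second search mode is the monotop final state, with $Z\to\nu\bar\nu$ and a hadronic top. Its larger branching fraction permits a much harder cut, $p_T>p_1$. What follows is an estimate, because it needs three further assumptions.

*(a) Background spectrum.* In $36.1\ \mathrm{fb}^{-1}$ at 13 TeV, ATLAS predicts 39900, 4680, 908 and 238 monojet events with missing transverse momentum above 0.4, 0.6, 0.8 and 1.0 TeV [14]. These yields are reproduced within 8% by

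$$
\sigma_j(p_T)=75\ \mathrm{fb}\left(\frac{\sqrt S}{13\ \mathrm{TeV}}\right)^2\left(\frac{\mathrm{TeV}}{p_T}\right)^4(1-x)^{15},\qquad x=\frac{2p_T}{\sqrt S}, \tag{12}
$$

where $\sqrt S$ is the collider energy. We assume this form somewhat beyond the fitted range of $x$, and at other energies, where it expresses dimensional scaling. Scaling violations would lower this background at 100 TeV.

*(b) Signal spectrum.* Let $w=-d\sigma_j/dp_T$. We assume that $(d\sigma_\gamma/dp_T)/(p_T^2w)$ does not decrease with $p_T$ for the $u$ coupling. The motivation is that the symmetrized SM matrix element for $ug\to uZ$ is proportional to $1+\hat s/p_T^2$. The ratio of Eq. (8) to it is proportional to $p_T^2\,\hat s/(\hat s+p_T^2)$, whose last factor lies between 0.8 and 1. In addition, the valence $u$ share of the background grows with $x$.

*(c) Tagging.* We assume a selection as efficient as the hadronic $t\gamma$ selection of Ref. [13], which retains 3% of all monojet events, including those with real top quarks. For comparison, the CMS monotop tagger is up to 80% efficient, with misidentification rates of 1–2% for light jets and 8–12% for $b$ jets [15].

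Define $M_n(p)=\int_p^\infty p_T^n\,w\,dp_T$. In the measure $p_T^2w\,dp_T$, both $p_T^2\,\theta(p_T-p_1)$ and the ratio in (b) are nondecreasing. Their covariance is therefore nonnegative, and Eq. (10) gives

$$
\sigma_{\nu\bar\nu t}\ \ge\ 0.20\,\sigma_\gamma\left(\frac{\kappa_u}{\Lambda}\right)^2\frac{2}{v^2c_\gamma^2}\,\frac{M_4(p_1)}{M_2(p_0)}, \tag{13}
$$

where $0.20=B(Z\to\nu\bar\nu)$.

Let $x_0$ and $x_1$ be the values of $x$ at $p_0$ and $p_1$, and integrate both moments by parts. In $M_4$ we apply Jensen's inequality to $1/x$ with the weight $(1-x)^{15}$. In $M_2$ we use $(1-x)^{15}\le(1-x_0)^{15}(x_0/x)^y$, with $y=15x_0/(1-x_0)$. The result is $M_4/M_2\ge S\,G/(4H)$, where

$$
G=(1-x_1)^{15}\left[1+\frac{17(1-x_1)}{4(1+16x_1)}\right],\qquad
H=\frac{(1-x_0)^{15}}{x_0^2}\left[1+\frac{2}{2+y}\right]. \tag{14}
$$

At 100 TeV, $H=597$, and $p_1=8$ TeV gives $G=0.147$. The signal is then at least $123\,K_u^2$ ab, against a background of 2.4 ab. At 14 TeV, $H=56.3$, and $p_1=1.6$ TeV gives $G=0.0348$. The signal is at least $0.68\,K_u^2$ ab, against 8.1 ab.

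## 3 Discussion and Summary

We define the approximate 95% confidence level sensitivity by

$$
N_S\ge2\sqrt{N_S+N_B+(0.2N_B)^2},
$$

where $N_S$ and $N_B$ are the numbers of signal and background events. This is more demanding than the criteria of Refs. [7] and [13]. If $N_1$ is the signal at $K_f=1$, the smallest accessible coupling is

$$
\frac{\kappa_f}{\Lambda}=10^{-3}\ \mathrm{TeV}^{-1}\sqrt{\frac{2+2\sqrt{1+N_B+(0.2N_B)^2}}{N_1}} . \tag{15}
$$

Table 2 gives the results.

**Table 2.** Sensitivities with $10\ \mathrm{ab}^{-1}$ at 100 TeV and $3\ \mathrm{ab}^{-1}$ at 14 TeV. The monotop rows are estimates that rely on assumptions (a)–(c).

| Energy, channel | $f$ | $N_1$ | $N_B$ | $\kappa_f/\Lambda$ (TeV$^{-1}$) | $B(t\to fg)$ | Best earlier $B$ |
|---|---|---|---|---|---|---|
| 100 TeV, trilepton | $u$ | 276 | 49 | $3.1\times10^{-4}$ | $1.1\times10^{-7}$ | $5.2\times10^{-7}$ [7] |
| 100 TeV, monotop | $u$ | 1230 | 24 | $1.1\times10^{-4}$ | $1.5\times10^{-8}$ | $5.2\times10^{-7}$ [7] |
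| 100 TeV, trilepton | $c$ | 18 | 49 | $1.2\times10^{-3}$ | $1.8\times10^{-6}$ | $4.5\times10^{-7}$ [7] |
| 14 TeV, monotop | $u$ | 2.0 | 24 | $2.8\times10^{-3}$ | $9.5\times10^{-6}$ | $3.8\times10^{-6}$ [6] |

The first row is our main result. It needs only Eq. (11) and the published simulation, and it improves Eq. (2) by a factor of 4.5 in branching ratio. The improvement survives sizable changes to the inputs. Discarding the polarization factor $22/13$ gives $\kappa_u/\Lambda=4.0\times10^{-4}\ \mathrm{TeV}^{-1}$. Doubling the background instead, for example to allow for $t\bar tZ$ events that Ref. [13] does not list, gives $4.1\times10^{-4}\ \mathrm{TeV}^{-1}$. Equation (2) corresponds to $6.6\times10^{-4}\ \mathrm{TeV}^{-1}$.

The monotop estimate improves Eq. (2) by a factor of about 35. If its signal is halved and its background doubled, it becomes $2.0\times10^{-4}\ \mathrm{TeV}^{-1}$, still a factor of ten better in branching ratio. It should be confirmed by a simulation, particularly of top tagging at 8 TeV of transverse momentum.

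The last two rows fall short of the best earlier projections. The charm luminosity is small at large momentum fraction, and at the LHC there are too few events in the region where $\hat s/v^2$ is large.

All entries are leading-order results. We have neglected higher-order QCD corrections, electroweak Sudakov logarithms and the running of $\kappa_f$. We have also assumed that Eq. (1) remains a contact interaction at the energies probed, roughly $\sqrt{\hat s}=4$–10 TeV for trileptons and 16–30 TeV for monotops. In the gauge-invariant dimension-six theory, the first two rows correspond to coefficients $\sqrt2\,g_s\kappa_u/(v\Lambda)$ of about $(24\ \mathrm{TeV})^{-2}$ and $(40\ \mathrm{TeV})^{-2}$. Our sensitivities thus apply to heavy, strongly coupled new physics. If the dipole arises from loops of lighter particles, direct top production remains the appropriate probe.

A signal would also help to identify the flavor of the coupling. For equal couplings, the $u$- and $c$-initiated rates in Table 1 differ by a factor of about 30 at 14 TeV, and the same luminosities govern Eq. (3). For direct top production at the LHC the factor is about 4 [5]. The ratio of the two signals should therefore differ by roughly a factor of 7 between the two hypotheses. The ratio of single to direct top rates in the Tevatron example of Ref. [1] differs by a factor of 1.2.

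In summary, the gluonic FCNC operator produces a top quark and a longitudinal $Z$ with a parton cross section that grows as $\hat s/v^2$. Combined with a published simulation, Eq. (10) shows that a 100 TeV collider with $10\ \mathrm{ab}^{-1}$ can probe $\kappa_u/\Lambda=3.1\times10^{-4}\ \mathrm{TeV}^{-1}$ in the trilepton channel, even with a 20% background uncertainty. We estimate that the monotop channel extends this to $1.1\times10^{-4}\ \mathrm{TeV}^{-1}$.
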